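\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Sob}{\mathscr{W}^{m,1}}
\newcommand{\avg}[1]{\frac{1}{|#1|}\int_{#1}}

\begin{document}

\title[Sharp bounds for Riesz potentials with matrix weights]{Sharp Bounds for Riesz Potentials and Sobolev Inequalities with Matrix Weights}
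\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that Riesz potentials satisfy the same sharp bound for matrix $\A_{p,q}$ weights that Lacey, Moen, P\'erez and Torres found for scalar weights. This improves the estimate of Isralowitz and Moen, and shows that the fractional analogue of the matrix $A_2$ conjecture is true, although the conjecture itself is false. Our constants do not depend on the size of the matrices. The proof uses averaging operators in place of maximal operators. As an application, we prove sharp matrix weighted Sobolev inequalities of every order $m<n$, including the endpoint $p=1$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we find the sharp dependence on the weight in matrix weighted inequalities for the Riesz potentials
\[ I_\alpha \vf(x)=\int_{\R^n}\frac{\vf(y)}{|x-y|^{n-\alpha}}\,dy,\qquad 0<\alpha<n. \]
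Muckenhoupt and Wheeden~\cite{MW} characterized the scalar weights for which $I_\alpha$ maps weighted $L^p$ into weighted $L^q$, where $1/p-1/q=\alpha/n$. Lacey, Moen, P\'erez and Torres~\cite{LMPT} found the optimal power of the weight characteristic in this inequality. In their work on degenerate elliptic systems, Isralowitz and Moen~\cite{IM} extended the inequality to matrix weights, but with a larger power. See also~\cite{CIM}, and see~\cite{HYYZ} for recent local versions.

The same gap arose for singular integrals, where the assertion that the scalar power persists on $L^2$ was known as the matrix $A_2$ conjecture. Domelevo, Petermichl, Treil and Volberg~\cite{DPTV} disproved it, and the larger power obtained in~\cite{NPTV,CIM} is now known to be sharp for every $1<p<\infty$: see~\cite{JQWX,BYY}. As far as we know, the corresponding question for Riesz potentials has remained open. Our purpose is to show that it has the opposite answer. For every $0<\alpha<n$ the scalar bound holds for matrix weights, and the same is true for commutators and for Sobolev inequalities.

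The statements require a few definitions. A matrix weight is a measurable function $W$ on $\R^n$ whose values are almost everywhere positive definite, self-adjoint $d\times d$ matrices. For $\vf:\R^n\to\C^d$ and $E\subseteq\R^n$, let
\[ \|\vf\|_{L^p(W,E)}=\big\||W\vf|\big\|_{L^p(E)}. \]
We omit $E$ when $E=\R^n$. The fractional averaging operator of a cube $Q$ is
\[ A_Q^\alpha\vf(x)=|Q|^{\frac\alpha n-1}\int_Q\vf(y)\,dy\;\chi_Q(x). \]
Let $1\le p<q<\infty$, and let $U,V$ be matrix weights. We always assume that $|U|_\op\in L^q_\loc$ and $|V^{-1}|_\op\in L^{p'}_\loc$, and we define
\[ [U,V]_{p,q,\alpha}=\sup_Q\|A_Q^\alpha\|_{L^p(V)\to L^q(U)}. \]
When $1/p-1/q=\alpha/n$, we write $[W]_{p,q}=[W,W]_{p,q,\alpha}$, and we say that $W\in\A_{p,q}$ if this quantity is finite.

\begin{remark}\label{rem:char}
The class $\A_{p,q}$ is usually defined by the finiteness of
\[ [W]_{\A_{p,q}}=\sup_Q\bigg(\avg{Q}\bigg(\avg{Q}|W(x)W^{-1}(y)|_\op^{p'}\,dy\bigg)^{q/p'}dx\bigg)^{1/q}, \]
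with an essential supremum in $y$ if $p=1$. H\"older's inequality gives $[W]_{p,q}\le[W]_{\A_{p,q}}$, so all of our upper bounds also hold with $[W]_{\A_{p,q}}$. The two quantities are equal for scalar weights, and in general they are comparable with a constant depending on $d$ (see~\cite{IM,CIM}). In~\cite{LMPT,IM} the characteristic is the $q$-th power of $[W]_{\A_{p,q}}$, so our exponents should be divided by $q$ to compare them with the ones stated there.
\end{remark}

Our first theorem is the sharp bound for Riesz potentials.

\begin{theorem}\label{thm:riesz}
Let $0<\alpha<n$ and $1<p<q<\infty$ satisfy $1/p-1/q=\alpha/n$, and let $W\in\A_{p,q}$. If $\vf\in L^p(W)$, then the integral defining $I_\alpha\vf$ converges absolutely almost everywhere, and
\begin{equation}\label{eq:riesz}
\|I_\alpha\vf\|_{L^q(W)}\le C(n,p,q)\,[W]_{p,q}^{(1-\frac\alpha n)\max\{q,p'\}}\,\|\vf\|_{L^p(W)}.
\end{equation}
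For each $d\geq 1$, the exponent is the smallest possible.
\end{theorem}

\begin{remark}
The exponent in \eqref{eq:riesz} equals $1+\max\{q/p',p'/q\}$. The exponent of Isralowitz and Moen is $q+p'/q$, and by duality their result also gives $p'+q/p'$. Both are always strictly larger than ours. For instance, when $q=p'$ we lower the exponent from $q+1$ to $2$. If we formally set $q=p$ in their exponent, we get the sharp one for the matrix weighted Hilbert transform.
\end{remark}

\begin{remark}
The constant in \eqref{eq:riesz} is independent of $d$. This is a second difference from the Hilbert transform, whose norm cannot be bounded uniformly in $d$ in terms of the norms of the averaging operators: see~\cite{GPTV,HLYY}.
\end{remark}

Given a real-valued $b\in\BMO$ and an integer $k\ge0$, let
\[ I_\alpha^{b,k}\vf(x)=\int_{\R^n}\frac{(b(x)-b(y))^k}{|x-y|^{n-\alpha}}\,\vf(y)\,dy. \]
The following was proved for $d=k=1$ by Cruz-Uribe and Moen~\cite{CM12}.

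\begin{corollary}\label{cor:comm}
Let $\alpha,p,q,W$ be as in Theorem~\ref{thm:riesz}. For every bounded $\vf$ with compact support,
\[ \|I_\alpha^{b,k}\vf\|_{L^q(W)}\le C(n,p,q,k)\,\|b\|_\BMO^k\,[W]_{p,q}^{(k+1-\frac\alpha n)\max\{q,p'\}}\,\|\vf\|_{L^p(W)}. \]
For each $d\ge1$, the exponent is the smallest possible.
\end{corollary}

\medskip

Our second theorem concerns Sobolev inequalities. Fix an integer $1\le m<n$. Let $\Sob(Q)$ be the unweighted space of functions whose weak derivatives of order at most $m$ are integrable on $Q$, and let
\[ \|D^m\vf\|_{L^p(W,E)}=\Big\|\sum_{|\beta|=m}|W\partial^\beta\vf|\Big\|_{L^p(E)}. \]
Let $\Pi_Q\vf$ be the polynomial of degree less than $m$ whose moments of order less than $m$ on $Q$ agree with those of $\vf$. When $m=1$, this is the average of $\vf$ on $Q$.

\begin{theorem}\label{thm:sobolev}
Let $1\le m<n$ and $1\le p<q<\infty$ satisfy $1/p-1/q=m/n$, and let $W\in\A_{p,q}$. For every cube $Q$ and every $\vf\in\Sob(Q)$,
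\begin{equation}\label{eq:poincare}
\|\vf-\Pi_Q\vf\|_{L^q(W,Q)}\le C(n,p,q)\,[W]_{p,q}^{(1-\frac mn)q}\,\|D^m\vf\|_{L^p(W,Q)}.
\end{equation}
If $\vf\in\Sob(\R^n)$ has compact support, then
\begin{equation}\label{eq:sobolev}
\|\vf\|_{L^q(W)}\le C(n,p,q)\,[W]_{p,q}^{(1-\frac mn)q}\,\|D^m\vf\|_{L^p(W)}.
\end{equation}
For each $d\ge1$, the exponent in \eqref{eq:sobolev} is the smallest possible.
\end{theorem}

\begin{remark}
This does not follow from Theorem~\ref{thm:riesz}, which excludes $p=1$ and has a larger exponent when $p'>q$. For $d=m=1$, inequality \eqref{eq:sobolev} was proved in~\cite{LMPT} from a weak type estimate by truncating the function between its level sets. That argument is not available for matrix weights or for higher derivatives. We have not found the sharp exponent for $m\ge2$ and $p'>q$ in the literature, even for scalar weights.
\end{remark}

\medskip

Both theorems come from a two weight estimate. The children of a cube are the $2^n$ cubes obtained by bisecting its sides. A \emph{chain} is a sequence of cubes $Q_0\supset Q_1\supset\cdots$ in which each $Q_{k+1}$ is a child of $Q_k$. Let $\rho_q(U)\in[1,\infty]$ be the least constant such that
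\begin{equation}\label{eq:rho}
\sum_{k=0}^\infty\int_{Q_k}|U(x)\vv|^q\,dx\le\rho_q(U)\int_{Q_0}|U(x)\vv|^q\,dx
\end{equation}
for every chain and every $\vv\in\C^d$. Its finiteness is a reverse doubling condition.

\begin{theorem}\label{thm:two}
Let $0<\alpha<n$ and $1\le p<q<\infty$, and suppose that $K=[U,V]_{p,q,\alpha}<\infty$. The following hold with $C=C(n,p,q,\alpha)$ whenever the right-hand sides are finite.
\begin{enumerate}
\item[(a)] If $p>1$, then $I_\alpha\vf$ converges absolutely almost everywhere, and
\[ \|I_\alpha\vf\|_{L^q(U)}\le CK\big(\rho_q(U)^{1/p'}+\rho_{p'}(V^{-1})^{1/q}\big)\|\vf\|_{L^p(V)}. \]
\item[(b)] Suppose $\alpha=m$ is an integer. If $\vf\in\Sob(Q)$ and $R$ is either $Q$ or a child of $Q$, then
\[ \|\vf-\Pi_R\vf\|_{L^q(U,Q)}\le CK\rho_q(U)^{1/p'}\|D^m\vf\|_{L^p(V,Q)}. \]
\end{enumerate}
Here and below, when $p=1$ the factor $\rho_q(U)^{1/p'}$ is read as $1$, even if $\rho_q(U)=\infty$.
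\end{theorem}

\begin{remark}
Let $[w]_{A_\infty}=\sup_Qw(Q)^{-1}\int_QM(w\chi_Q)$, where $M$ is the Hardy--Littlewood maximal operator. Along a chain we have $w(Q_k)\le2\int_{Q_k\setminus Q_{k+1}}M(w\chi_{Q_0})$, and so $\rho_q(U)\le2\sup_{\vv\ne0}[|U\vv|^q]_{A_\infty}$. Thus (a) contains a mixed estimate with the sum of two $A_\infty$ terms. The matrix estimates in~\cite{NPTV,CIM} have a product instead. For scalar weights and $p<q$, the sufficiency of reverse doubling is due to Sawyer and Wheeden~\cite{SW}; for scalar mixed estimates see~\cite{CM13}.
\end{remark}

Our starting point is the way Cruz-Uribe and Penrod~\cite{CP}, building on~\cite{CMR}, treat convolution operators with matrix weights. They avoid maximal operators altogether. The convolution is controlled by averages over cubes, each average is bounded by the weight condition, and the local bounds are added up using property $\calG$, a H\"older inequality for families of disjoint cubes. This handles one scale at a time, which suffices for an integrable, radially decreasing kernel. For $I_\alpha$ every scale contributes the same amount, so the resulting series diverges.

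We observe that when $p<q$ there is room to spare in property $\calG$, enough to partition all the dyadic cubes into chains whose largest cubes still satisfy it. This reduces the problem to a single chain. There we can separate the contributions of $U$ and $V^{-1}$, which is why their constants are added and not multiplied. For Sobolev inequalities we can also route the integration around the next cubes of the chain, and then the constant of $V^{-1}$ does not appear at all.

\medskip

The sections are arranged as follows. Section~\ref{sec:prelim} contains the stronger form of property $\calG$ and the classical results we use. In Section~\ref{sec:weights} we derive the facts we need about $\A_{p,q}$ weights, and in Section~\ref{sec:avg} we estimate sums of averaging operators. Section~\ref{sec:riesz} proves the upper bounds for Riesz potentials and commutators, and Section~\ref{sec:sobolev} proves the Sobolev inequalities. The examples showing sharpness are in Section~\ref{sec:sharp}.

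Cubes are half-open with sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $3Q$ is the concentric cube with three times the side length. The inner product on $\C^d$ is $\langle\cdot,\cdot\rangle$, and $w(E)=\int_Ew$. We always write
\[ \gamma=1-\alpha/n\in(0,1). \]
The notation $X\lesssim Y$ means $X\le CY$, where $C$ may depend on $n,p,q,\alpha$ and the order of the commutator, but never on $d$ or on the weights.

\section{Preliminaries}\label{sec:prelim}

In this section we collect the results that do not involve matrix weights. Let $1\le p<q<\infty$. Since $1/p+1/q'\geq1$, H\"older's inequality for sums shows that for pairwise disjoint cubes $R_i$,
\begin{equation}\label{eq:G}
\sum_i\|F\|_{L^p(R_i)}\|G\|_{L^{q'}(R_i)}\le\|F\|_{L^p}\|G\|_{L^{q'}}.
\end{equation}
This is the form that property $\calG$ takes for constant exponents. Because $1/p+1/q'$ is strictly greater than $1$, it extends to certain families that are far from disjoint. The construction is the heavy path decomposition of a tree, due to Sleator and Tarjan~\cite{ST}.

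Given a cube $Q^0$, let $\D(Q^0)$ consist of $Q^0$ and all of its descendants. Suppose that for each $Q\in\D(Q^0)$ we have selected a child $h(Q)$. Call $T\in\D(Q^0)$ a \emph{top} if it is not of the form $h(Q)$, and let $\calT$ be the set of tops. In particular, $Q^0\in\calT$. Every $Q\in\D(Q^0)$ can be written in exactly one way as $h^k(T)$ with $T\in\calT$ and $k\ge0$; here $T$ is the smallest top containing $Q$. Thus the chains $\{h^k(T)\}_{k\ge0}$, $T\in\calT$, partition $\D(Q^0)$.

\begin{lemma}\label{lem:G}
Let $1\le p<q<\infty$ and $\varepsilon=1/p-1/q$. Given $F\in L^p(Q^0)$ and $G\in L^{q'}(Q^0)$, we can select $h$ so that
\[ \sum_{T\in\calT}\|F\|_{L^p(T)}\|G\|_{L^{q'}(T)}\le\frac{4}{1-2^{-\varepsilon}}\|F\|_{L^p(Q^0)}\|G\|_{L^{q'}(Q^0)}. \]
\end{lemma}

\begin{proof}
We may assume that both norms on the right equal $1$. Let $d\mu=(|F|^p+|G|^{q'})\,dx$, so that $\mu(Q^0)=2$. Let $h(Q)$ be a child of $Q$ with the largest $\mu$-measure. Any other child of $Q$ then has measure at most $\mu(Q)/2$.

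For $j\ge0$, let $\calT_j$ be the set of tops that are strictly contained in exactly $j$ tops. The cubes in $\calT_j$ are pairwise disjoint. If $T\in\calT_{j+1}$, then its parent lies in some $T'\in\calT_j$, and so $\mu(T)\le\mu(T')/2$. By induction, $\mu(T)\le2^{1-j}$ for $T\in\calT_j$. Since $1/p+1/q'=1+\varepsilon$,
\[ \sum_{T\in\calT_j}\|F\|_{L^p(T)}\|G\|_{L^{q'}(T)}\le\sum_{T\in\calT_j}\mu(T)^{1+\varepsilon}\le2^{(1-j)\varepsilon}\mu(Q^0)\le4\cdot2^{-j\varepsilon}. \]
Now sum over $j$.
\end{proof}

Lemma~\ref{lem:G} has no counterpart for $p=q$, which is why our method does not conflict with the examples in~\cite{DPTV}.

To pass from arbitrary cubes to dyadic ones we use the following standard fact. A dyadic grid is a family of cubes such that, for each $j\in\Z$, those of side length $2^j$ partition $\R^n$, no other side lengths occur, and any two cubes are nested or disjoint.

\begin{lemma}[{\cite[Lemma 2.5]{HLP}}]\label{lem:grids}
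There are dyadic grids $\D^1,\dots,\D^{3^n}$ such that every cube $P$ is contained in a cube $Q$ from one of these grids with $\ell(Q)\le6\ell(P)$.
\end{lemma}

The next lemma is needed only for Corollary~\ref{cor:comm}. Its first part is the sharp reverse H\"older inequality~\cite[Theorem 2.3]{HP}, combined with the bound $[w]_{A_\infty}\le C(n)[w]_{A_r}$. Its second part is the John--Nirenberg inequality. Recall that
\[ [w]_{A_r}=\sup_Q\bigg(\avg{Q}w\bigg)\bigg(\avg{Q}w^{-1/(r-1)}\bigg)^{r-1},\qquad 1<r<\infty. \]

\begin{lemma}\label{lem:RH}
There are constants $c_n,C_n>0$ such that the following hold for every cube $Q$.
\begin{enumerate}
\item[(a)] If $w\in A_r$ and $1<\theta\le1+c_n/[w]_{A_r}$, then $\big(\avg{Q}w^\theta\big)^{1/\theta}\le\frac{2}{|Q|}\int_Qw$.
\item[(b)] If $\|b\|_\BMO\le c_n$ and $\int_Qb=0$, then $\avg{Q}e^{|b|}\le C_n$.
\end{enumerate}
\end{lemma}

\section{Matrix $\A_{p,q}$}\label{sec:weights}

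In this section we deduce some properties of the weights from the boundedness of the averaging operators. By the duality of $L^q(U)$ and $L^{q'}(U^{-1})$, the number $K=[U,V]_{p,q,\alpha}$ is the best constant in
\begin{equation}\label{eq:single}
|Q|^{-\gamma}\Big|\Big\langle\int_Q\vf,\int_Q\vg\Big\rangle\Big|\le K\|\vf\|_{L^p(V,Q)}\|\vg\|_{L^{q'}(U^{-1},Q)}.
\end{equation}
Our standing assumptions on $U$ and $V$ make $\vf$ and $\vg$ integrable on $Q$ whenever these norms are finite. Inequality \eqref{eq:single} is symmetric in $\vf$ and $\vg$, so for $p>1$,
\begin{equation}\label{eq:dual}
[V^{-1},U^{-1}]_{q',p',\alpha}=[U,V]_{p,q,\alpha}.
\end{equation}
In particular, $[W^{-1}]_{q',p'}=[W]_{p,q}$.

\begin{lemma}\label{lem:rho}
Let $1\le p<q<\infty$, $1/p-1/q=\alpha/n$, and $K=[W]_{p,q}<\infty$. Then $K\ge1$ and $\rho_q(W)\le(2K)^q$. If $p>1$, then also $\rho_{p'}(W^{-1})\le(2K)^{p'}$.
\end{lemma}

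\begin{proof}
Fix $\vv\ne0$ and let $w=|W\vv|^q$. Let $E$ be a subset of a cube $Q$ with $|E|>0$. If we apply $A_Q^\alpha$ to $\vv\chi_E$ and use H\"older's inequality, we get
\[ |Q|^{-\gamma}|E|\,w(Q)^{1/q}\le K\|\vv\|_{L^p(W,E)}\le K|E|^{\alpha/n}w(E)^{1/q}. \]
That is, $(|E|/|Q|)^{\gamma}w(Q)^{1/q}\le Kw(E)^{1/q}$. Taking $E=Q$ gives $K\ge1$. Taking $E=Q\setminus Q'$, where $Q'$ is a child of $Q$, gives $w(Q)\le(2K)^qw(Q\setminus Q')$. Hence
\[ w(Q')\le\big(1-(2K)^{-q}\big)w(Q), \]
and the bound for $\rho_q(W)$ follows by summing a geometric series. The last assertion follows from this one and \eqref{eq:dual}.
\end{proof}

For commutators we need to know that the class is stable under small perturbations.

\begin{lemma}\label{lem:perturb}
Let $1<p<q<\infty$, $1/p-1/q=\alpha/n$, and $K=[W]_{p,q}<\infty$. There is $c=c(n,p,q)>0$ such that $[e^{b}W]_{p,q}\lesssim K$ for every bounded, real-valued $b$ with $\|b\|_\BMO\le cK^{-\max\{q,p'\}}$.
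\end{lemma}

\begin{proof}
Fix $\vv\ne0$ and let $w=|W\vv|^q$. Testing the averaging operators on functions $\varphi\vv$, with $\varphi$ scalar, shows that for every cube $Q$,
\[ |Q|^{-\gamma}\big\||W\vv|\big\|_{L^q(Q)}\big\||W\vv|^{-1}\big\|_{L^{p'}(Q)}\le K. \]
Since $\gamma=1/q+1/p'$, this says that $[w]_{A_{1+q/p'}}\le K^q$.

Now fix $Q$. Multiplying a weight by a positive constant does not change the norm of $A_Q^\alpha$, so we may assume that $\int_Qb=0$. Let $\theta=1+c_nK^{-q}$; then $\theta'\lesssim K^q$. If $c$ is small, H\"older's inequality and Lemma~\ref{lem:RH} give
\[ \avg{Q}e^{qb}w\le\bigg(\avg{Q}w^\theta\bigg)^{1/\theta}\bigg(\avg{Q}e^{q\theta'|b|}\bigg)^{1/\theta'}\lesssim\avg{Q}w. \]
By \eqref{eq:dual}, the same argument applies to $W^{-1}$. Thus, with $W_b=e^bW$, for all $\vv\in\C^d$ we have
\begin{equation}\label{eq:perturb}
\|\vv\|_{L^q(W_b,Q)}\lesssim\|\vv\|_{L^q(W,Q)},\qquad
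\|\vv\|_{L^{p'}(W_b^{-1},Q)}\lesssim\|\vv\|_{L^{p'}(W^{-1},Q)}.
\end{equation}

Let $\|\vf\|_{L^p(W_b)}\le1$ and $\vu=\int_Q\vf$. By H\"older's inequality and the second estimate in \eqref{eq:perturb}, $|\langle\vv,\vu\rangle|\lesssim\|\vv\|_{L^{p'}(W^{-1},Q)}$ for all $\vv$. By the Hahn--Banach theorem, the functional $W^{-1}\vv\mapsto\langle\vv,\vu\rangle$ extends to $L^{p'}(Q;\C^d)$ with norm $\lesssim1$. Hence $\vu=\int_QW^{-1}\vg$ for some $\vg$ supported in $Q$ with $\|\vg\|_{L^p}\lesssim1$. Then $A_Q^\alpha\vf=A_Q^\alpha(W^{-1}\vg)$, and the first estimate in \eqref{eq:perturb} gives
\[ \|A_Q^\alpha\vf\|_{L^q(W_b)}\lesssim\|A_Q^\alpha(W^{-1}\vg)\|_{L^q(W)}\lesssim K. \qedhere \]
\end{proof}

\section{Sums of Averaging Operators}\label{sec:avg}

In this section we sum the averaging operators over all the dyadic subcubes of a cube. Throughout, $1\le p<q<\infty$, $0<\alpha<n$, and $K=[U,V]_{p,q,\alpha}<\infty$. Given $\vf$ integrable on $E$ and $\vg$ integrable on $E'$, define
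\begin{equation}\label{eq:B}
B(E,E')=\sup_{\sigma,\tau}\Big|\Big\langle\int_E\sigma\vf,\int_{E'}\tau\vg\Big\rangle\Big|
=\sup_\sigma\int_{E'}\Big|\Big\langle\int_E\sigma\vf,\vg(x)\Big\rangle\Big|\,dx,
\end{equation}
where $\sigma$ and $\tau$ range over measurable scalar functions of modulus at most $1$. Up to normalization, this is the pairing of the convex body averages of~\cite{NPTV}. The corresponding operators were used for dimension-free estimates by Limani and Pott~\cite{LP}. The function $B$ is increasing and subadditive in each of its two arguments, and by \eqref{eq:single},
\begin{equation}\label{eq:Bsingle}
|Q|^{-\gamma}B(Q,Q)\le K\|\vf\|_{L^p(V,Q)}\|\vg\|_{L^{q'}(U^{-1},Q)}.
\end{equation}

\begin{theorem}\label{thm:avg}
Let $p>1$, and suppose that $\Lambda=K\big(\rho_q(U)^{1/p'}+\rho_{p'}(V^{-1})^{1/q}\big)$ is finite. Then for every cube $Q^0$, $\vf\in L^p(V,Q^0)$ and $\vg\in L^{q'}(U^{-1},Q^0)$,
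\[ \sum_{Q\in\D(Q^0)}|Q|^{-\gamma}B(Q,Q)\lesssim\Lambda\|\vf\|_{L^p(V,Q^0)}\|\vg\|_{L^{q'}(U^{-1},Q^0)}. \]
\end{theorem}

The proof depends on an estimate for a single chain, in which the sets where $\vf$ is integrated have bounded overlap. This estimate also holds for $p=1$.

\begin{lemma}\label{lem:chain}
Let $\{Q_k\}_{k\ge0}$ be a chain, and let $E_k\subseteq Q_k$ be measurable sets with $\sum_k\chi_{E_k}\le2$. Then
\[ \sum_{k=0}^\infty|Q_k|^{-\gamma}B(E_k,Q_k)\lesssim K\rho_q(U)^{1/p'}\|\vf\|_{L^p(V,Q_0)}\|\vg\|_{L^{q'}(U^{-1},Q_0)}, \]
provided that the factors on the right are finite.
\end{lemma}

\begin{proof}
Fix scalar functions $\sigma_k$ with $|\sigma_k|\le1$, and let
\[ \vv_k=|Q_k|^{-\gamma}\int_{E_k}\sigma_k\vf,\qquad t_k=\|\vv_k\|_{L^q(U,Q_k)},\qquad S=\sum_{k=0}^\infty|U\vv_k|\chi_{Q_k}. \]
Since $\vv_k\chi_{Q_k}=A^\alpha_{Q_k}(\sigma_k\vf\chi_{E_k})$, we have $t_k\le K\|\vf\|_{L^p(V,E_k)}$. Therefore,
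\[ \Big(\sum_kt_k^p\Big)^{1/p}\le2K\|\vf\|_{L^p(V,Q_0)}. \]
Further, $|\langle\vv_k,\vg\rangle|\le|U\vv_k||U^{-1}\vg|$, and so
\[ \sum_k\int_{Q_k}|\langle\vv_k,\vg(x)\rangle|\,dx\le\|S\|_{L^q}\|\vg\|_{L^{q'}(U^{-1},Q_0)}. \]
The $\sigma_k$ are arbitrary, so by \eqref{eq:B} it is enough to prove that
\begin{equation}\label{eq:S}
\|S\|_{L^q}\lesssim\rho_q(U)^{1/p'}\Big(\sum_kt_k^p\Big)^{1/p}.
\end{equation}

If $p=1$, this is Minkowski's inequality. Let $p>1$, $\rho=\rho_q(U)$, and $L=\lceil2\rho\rceil\le3\rho$. Put $w_k=|U\vv_k|^q$. For each $i\ge0$, we apply \eqref{eq:rho} to the chain that starts at $Q_i$ to get
\[ L\,w_k(Q_{i+L})\le\sum_{l\ge i}w_k(Q_l)\le\rho\,w_k(Q_i). \]
Hence $w_k(Q_{i+L})\le w_k(Q_i)/2$, and so $w_k(Q_{k+jL})\le2^{-j}t_k^q$ for $j\ge0$.

Let $E_{k,j}=Q_{k+jL}\setminus Q_{k+(j+1)L}$. For fixed $k$, these sets partition $Q_k$ up to at most one point. For fixed $j$, they are pairwise disjoint as $k$ runs through a residue class modulo $L$. Therefore,
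\begin{align*}
\|S\|_{L^q}&\le\sum_{j=0}^\infty\sum_{r=0}^{L-1}\Big\|\sum_{k\equiv r\ (\mathrm{mod}\ L)}|U\vv_k|\chi_{E_{k,j}}\Big\|_{L^q}
\le\sum_{j=0}^\infty2^{-j/q}\sum_{r=0}^{L-1}\Big(\sum_{k\equiv r\ (\mathrm{mod}\ L)}t_k^q\Big)^{1/q}\\
&\lesssim\sum_{r=0}^{L-1}\Big(\sum_{k\equiv r\ (\mathrm{mod}\ L)}t_k^p\Big)^{1/p}
\le L^{1/p'}\Big(\sum_kt_k^p\Big)^{1/p}.
\end{align*}
In the last line we used $p\le q$, and then H\"older's inequality in $r$. This proves \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
We first consider a single chain $\{Q_k\}$ in $\D(Q^0)$. Let $E_k=Q_k\setminus Q_{k+1}$ and $\delta_k=B(E_k,Q_k)+B(Q_k,E_k)$. Since $B$ is subadditive and increasing,
\[ B(Q_k,Q_k)\le B(E_k,Q_k)+B(Q_{k+1},E_k)+B(Q_{k+1},Q_{k+1})\le\delta_k+B(Q_{k+1},Q_{k+1}). \]
Also $B(Q_k,Q_k)\le\int_{Q_k}|\vf|\int_{Q_k}|\vg|\to0$ as $k\to\infty$. Iterating, we find that $B(Q_k,Q_k)\le\sum_{l\ge k}\delta_l$. Because $\gamma>0$,
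\[ \sum_{k}|Q_k|^{-\gamma}B(Q_k,Q_k)\le\sum_l\delta_l\sum_{k\le l}|Q_k|^{-\gamma}\le\frac1{1-2^{-n\gamma}}\sum_l|Q_l|^{-\gamma}\delta_l. \]
Lemma~\ref{lem:chain} bounds the contribution of the terms $B(E_l,Q_l)$. For the terms $B(Q_l,E_l)$ we use the same lemma with $(\vf,\vg,p,q,U,V)$ replaced by $(\vg,\vf,q',p',V^{-1},U^{-1})$. By \eqref{eq:dual}, this yields the constant $K\rho_{p'}(V^{-1})^{1/q}$. Thus
\begin{equation}\label{eq:fullchain}
\sum_k|Q_k|^{-\gamma}B(Q_k,Q_k)\lesssim\Lambda\|\vf\|_{L^p(V,Q_0)}\|\vg\|_{L^{q'}(U^{-1},Q_0)}.
\end{equation}

Now apply Lemma~\ref{lem:G} with $F=|V\vf|$ and $G=|U^{-1}\vg|$. The chains $\{h^k(T)\}_{k\geq 0}$ partition $\D(Q^0)$, so by \eqref{eq:fullchain},
\[ \sum_{Q\in\D(Q^0)}|Q|^{-\gamma}B(Q,Q)\lesssim\Lambda\sum_{T\in\calT}\|F\|_{L^p(T)}\|G\|_{L^{q'}(T)}\lesssim\Lambda\|F\|_{L^p(Q^0)}\|G\|_{L^{q'}(Q^0)}. \qedhere \]
\end{proof}

\section{Riesz Potentials and Their Commutators}\label{sec:riesz}

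In this section we prove Theorem~\ref{thm:two}(a) and the upper bounds in Theorem~\ref{thm:riesz} and Corollary~\ref{cor:comm}. To keep the constants independent of $d$, we do not move absolute values inside the integral defining $I_\alpha$. Instead we separate the variables in the kernel by Fourier inversion.

\begin{proof}[Proof of Theorem~\ref{thm:two}(a)]
Let $\phi\in C_c^\infty(B(0,1))$ be radial and decreasing, with $\phi(z)=1$ for $|z|\le1/2$. Put $\eta(z)=\phi(z)-\phi(2z)$ and $\psi(z)=|z|^{\alpha-n}\eta(z)$. Then $0\le\psi\in C_c^\infty(B(0,1))$, and $\sum_{j\in\Z}\eta(2^{-j}z)=1$ for $z\ne0$. If $\D$ is the standard dyadic grid, then for $x\ne y$,
\begin{equation}\label{eq:kernel}
|x-y|^{\alpha-n}=\sum_{P\in\D}|P|^{-\gamma}\chi_P(x)\chi_{3P}(y)\,\psi\Big(\frac{x-y}{\ell(P)}\Big).
\end{equation}

Suppose first that $\vf\in L^p(V)$ and $\vg\in L^{q'}(U^{-1})$ are bounded and have compact support. Since $\psi(z)=\int\widehat\psi(\xi)e^{2\pi i\xi\cdot z}\,d\xi$,
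\begin{multline*}
\bigg|\int_P\int_{3P}\psi\Big(\frac{x-y}{\ell(P)}\Big)\langle\vf(y),\vg(x)\rangle\,dy\,dx\bigg|\\
\le\int_{\R^n}|\widehat\psi(\xi)|\int_P\Big|\Big\langle\int_{3P}e^{-2\pi i\xi\cdot y/\ell(P)}\vf(y)\,dy,\vg(x)\Big\rangle\Big|\,dx\,d\xi
\le\|\widehat\psi\|_{L^1}B(3P,P).
\end{multline*}
By Lemma~\ref{lem:grids}, $3P$ is contained in a cube $Q$ from one of the grids $\D^t$ with $\ell(Q)\le18\ell(P)$. Each $Q$ arises in this way from at most $C(n)$ cubes $P$. Hence, by \eqref{eq:kernel},
\[ \Big|\int_{\R^n}\langle I_\alpha\vf,\vg\rangle\,dx\Big|\lesssim\sum_{t=1}^{3^n}\sum_{Q\in\D^t}|Q|^{-\gamma}B(Q,Q). \]
Any finite subfamily of $\D^t$ is contained in $\bigcup_i\D(R_i)$, where the $R_i$ are its maximal cubes. These are pairwise disjoint. By Theorem~\ref{thm:avg} and \eqref{eq:G}, the right-hand side is therefore at most $C\Lambda\|\vf\|_{L^p(V)}\|\vg\|_{L^{q'}(U^{-1})}$. Taking the supremum over $\vg$ of norm one, we get
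\begin{equation}\label{eq:nice}
\|I_\alpha\vf\|_{L^q(U)}\lesssim\Lambda\|\vf\|_{L^p(V)}.
\end{equation}

Now let $\vf=(f_1,\dots,f_d)\in L^p(V)$ be arbitrary, and let $\Omega_N=\{y:|y|\le N,\ |\vf(y)|\le N\}$. Fix $i$ and choose a unimodular scalar function $\sigma$ with $\sigma f_i=|f_i|$. The $i$-th component of $I_\alpha(\sigma\vf\chi_{\Omega_N})$ is $I_\alpha(|f_i|\chi_{\Omega_N})$. Thus \eqref{eq:nice} shows that the functions $|U^{-1}|_\op^{-1}I_\alpha(|f_i|\chi_{\Omega_N})$ are bounded in $L^q$ uniformly in $N$. By monotone convergence, $I_\alpha|f_i|<\infty$ almost everywhere. So $I_\alpha\vf$ converges absolutely, and $I_\alpha(\vf\chi_{\Omega_N})\to I_\alpha\vf$, almost everywhere. Fatou's lemma extends \eqref{eq:nice} to $\vf$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:riesz}]
Let $K=[W]_{p,q}$. By Theorem~\ref{thm:two}(a) and Lemma~\ref{lem:rho}, the norm of $I_\alpha$ is at most
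\[ C\big(K^{1+q/p'}+K^{1+p'/q}\big)=C\big(K^{\gamma q}+K^{\gamma p'}\big), \]
since $\gamma=1/q+1/p'$. As $K\ge1$, this gives \eqref{eq:riesz}.
\end{proof}

For commutators we use the conjugation method of Coifman, Rochberg and Weiss~\cite{CRW}, in the quantitative form of~\cite{CPP}.

\begin{proof}[Proof of the inequality in Corollary~\ref{cor:comm}]
Suppose first that $b$ is bounded and not constant. Let $K=[W]_{p,q}$ and $r=cK^{-\max\{q,p'\}}/\|b\|_\BMO$, with $c$ as in Lemma~\ref{lem:perturb}. By Cauchy's formula,
\[ I_\alpha^{b,k}\vf=\frac{k!}{2\pi i}\int_{|z|=r}e^{zb}I_\alpha(e^{-zb}\vf)\,\frac{dz}{z^{k+1}}. \]
For $|z|=r$, the weight $W_z=e^{(\operatorname{Re}z)b}W$ satisfies $[W_z]_{p,q}\lesssim K$. Hence, by \eqref{eq:riesz},
\[ \|e^{zb}I_\alpha(e^{-zb}\vf)\|_{L^q(W)}=\|I_\alpha(e^{-zb}\vf)\|_{L^q(W_z)}\lesssim K^{\gamma\max\{q,p'\}}\|\vf\|_{L^p(W)}. \]
Minkowski's inequality now gives the desired estimate, with the extra factor coming from $r^{-k}$.

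For general $b$, let $b_N=\max\{-N,\min\{b,N\}\}$. Then $|b_N(x)-b_N(y)|\le|b(x)-b(y)|$, so $\|b_N\|_\BMO\le2\|b\|_\BMO$. Since $|b|^k$ is locally integrable, $I_\alpha^{b_N,k}\vf\to I_\alpha^{b,k}\vf$ almost everywhere by dominated convergence. Fatou's lemma finishes the proof.
\end{proof}

\section{Application: Sobolev Inequalities}\label{sec:sobolev}

In this section we prove Theorem~\ref{thm:two}(b) and the inequalities in Theorem~\ref{thm:sobolev}. Here $\alpha=m$, so $n\ge2$ and $\gamma=1-m/n$. We will write $\vf$ as a telescoping sum of polynomials, chosen so that the increment at $Q$ does not involve the derivatives of $\vf$ on $h^2(Q)$. Lemma~\ref{lem:chain} then applies directly.

We use two elementary facts about polynomials of degree less than $m$. First, $\Pi_R$ reproduces these polynomials, and if $R\subseteq Q$ and $\ell(R)\ge\ell(Q)/4$, then by scaling,
\begin{equation}\label{eq:proj}
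\|\Pi_Ru\|_{L^\infty(Q)}\lesssim\avg{R}|u|.
\end{equation}
Second, we have the classical Poincar\'e inequality~\cite[Section 1.1.11]{Maz}: if $J$ is a rectangular box and $u\in\Sob(J)$, then there is such a polynomial $P$ with
\[ \|u-P\|_{L^1(J)}\le C(J,m)\sum_{|\beta|=m}\|\partial^\beta u\|_{L^1(J)}. \]

\begin{lemma}\label{lem:rep}
Let $Q$ be a cube with center $x_Q$. Let $H$ be either $Q$, or $Q$ with one of its $4^n$ grandchildren removed. Let $R,R'\in\D(Q)$ be contained in $H$ and have side length at least $\ell(Q)/4$. Then there are scalar functions $\sigma_{\nu,\beta}$ on $H$, with $|\sigma_{\nu,\beta}|\le C(n,m)$, such that for all scalar $u\in\Sob(Q)$,
\[ \Pi_Ru(x)-\Pi_{R'}u(x)=|Q|^{-\gamma}\sum_{|\nu|<m}\sum_{|\beta|=m}\Big(\frac{x-x_Q}{\ell(Q)}\Big)^\nu\int_H\sigma_{\nu,\beta}\,\partial^\beta u\,dy. \]
\end{lemma}

\begin{proof}
By translation and dilation we may assume that $x_Q=0$ and $\ell(Q)=1$. Put $N(u)=\sum_{|\beta|=m}\|\partial^\beta u\|_{L^1(H)}$. Let $S,S'\subseteq H$ be grandchildren of $Q$ with a common face. Their union is a box, so by the Poincar\'e inequality and \eqref{eq:proj},
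\[ \|u-\Pi_Su\|_{L^1(S)}+\|\Pi_Su-\Pi_{S'}u\|_{L^\infty(Q)}\lesssim N(u). \]
Because $n\ge2$, any two grandchildren in $H$ can be joined by a sequence of at most $4^n$ grandchildren in $H$, each having a face in common with the next. Hence there is a single polynomial $P$ of degree less than $m$ with $\|u-P\|_{L^1(H)}\lesssim N(u)$.

Write $\Pi_Ru-\Pi_{R'}u=\sum_{|\nu|<m}\lambda_\nu(u)x^\nu$. Each $\lambda_\nu$ is linear, and by \eqref{eq:proj},
\[ |\lambda_\nu(u)|=|\lambda_\nu(u-P)|\lesssim\|u-P\|_{L^1(H)}\lesssim N(u). \]
So $(\partial^\beta u|_H)_{|\beta|=m}\mapsto\lambda_\nu(u)$ is a well-defined, bounded linear functional on a subspace of $\bigoplus_{|\beta|=m}L^1(H)$. By the Hahn--Banach theorem, it is represented by functions $\sigma_{\nu,\beta}\in L^\infty(H)$ with norm at most $C(n,m)$.
\end{proof}

The functions $\sigma_{\nu,\beta}$ do not depend on $u$, so the same formula holds for vector-valued $\vf\in\Sob(Q)$. Let $B_\beta$ denote the form \eqref{eq:B} with $\partial^\beta\vf$ in place of $\vf$. Then, under the hypotheses of the lemma,
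\begin{equation}\label{eq:rep}
\int_Q|\langle\Pi_R\vf-\Pi_{R'}\vf,\vg\rangle|\,dx\lesssim|Q|^{-\gamma}\sum_{|\beta|=m}B_\beta(H,Q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two}(b)]
Denote the given cube by $Q^0$. Let $F=\sum_{|\beta|=m}|V\partial^\beta\vf|$. Fix $\vg$ such that $G=|U^{-1}\vg|$ has norm $1$ in $L^{q'}(Q^0)$. By the converse of H\"older's inequality, it is enough to show that
\begin{equation}\label{eq:goal}
\int_{Q^0}|\langle\vf-\Pi_R\vf,\vg\rangle|\,dx\lesssim K\rho_q(U)^{1/p'}\|F\|_{L^p(Q^0)}.
\end{equation}
Let $h$ and $\calT$ be given by Lemma~\ref{lem:G}. For each $Q\in\D(Q^0)$, choose a child $R(Q)\ne h(Q)$, and put $\vP_Q=\Pi_{R(Q)}\vf$.

By \eqref{eq:rep} with $H=Q^0$, followed by \eqref{eq:Bsingle},
\begin{equation}\label{eq:first}
\int_{Q^0}|\langle\vP_{Q^0}-\Pi_R\vf,\vg\rangle|\,dx\lesssim K\|F\|_{L^p(Q^0)}.
\end{equation}
If $x$ is a Lebesgue point of $\vf$, then \eqref{eq:proj}, applied to the components of $\vf-\vf(x)$, shows that $\vP_Q(x)\to\vf(x)$ as $Q\in\D(Q^0)$ shrinks to $x$. Therefore, almost everywhere on $Q^0$,
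\begin{equation}\label{eq:telescope}
\vf-\vP_{Q^0}=\sum_{Q\in\D(Q^0)}\ \sum_{Q'\text{ child of }Q}(\vP_{Q'}-\vP_Q)\chi_{Q'},
\end{equation}
where the sum is taken in order of decreasing side length.

We claim that if $Q'$ is a child of $Q$, then $R(Q)$ and $R(Q')$ are both contained in $Q\setminus h^2(Q)$. Indeed, $R(Q)$ is disjoint from $h(Q)$, which contains $h^2(Q)$. If $Q'\ne h(Q)$, the same is true of $R(Q')$. If $Q'=h(Q)$, then $R(Q')$ is a child of $Q'$ different from $h(Q')=h^2(Q)$.

We may therefore apply \eqref{eq:rep} with $H=Q\setminus h^2(Q)$ to each term in \eqref{eq:telescope}. This gives
\[ \int_{Q^0}|\langle\vf-\vP_{Q^0},\vg\rangle|\,dx\lesssim\sum_{|\beta|=m}\sum_{Q\in\D(Q^0)}|Q|^{-\gamma}B_\beta\big(Q\setminus h^2(Q),Q\big). \]
On the chain $Q_k=h^k(T)$, the sets $Q_k\setminus h^2(Q_k)=Q_k\setminus Q_{k+2}$ have overlap at most $2$. By Lemma~\ref{lem:chain} and then Lemma~\ref{lem:G}, the right-hand side is bounded by a constant times
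\[ K\rho_q(U)^{1/p'}\sum_{T\in\calT}\|F\|_{L^p(T)}\|G\|_{L^{q'}(T)}\lesssim K\rho_q(U)^{1/p'}\|F\|_{L^p(Q^0)}. \]
Since $\rho_q(U)\ge1$, this and \eqref{eq:first} prove \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:poincare} and \eqref{eq:sobolev}]
Let $K=[W]_{p,q}$. By Lemma~\ref{lem:rho}, $K\rho_q(W)^{1/p'}\lesssim K^{1+q/p'}=K^{\gamma q}$. Thus \eqref{eq:poincare} is Theorem~\ref{thm:two}(b) with $U=V=W$ and $R=Q$. For \eqref{eq:sobolev}, choose $Q$ so that one of its children contains the support of $\vf$, and let $R$ be a different child. Then $\Pi_R\vf=0$.
\end{proof}

\section{Sharpness of the Exponents}\label{sec:sharp}

In this section we complete the proofs of Theorems~\ref{thm:riesz} and~\ref{thm:sobolev} and Corollary~\ref{cor:comm} by showing that the exponents cannot be lowered. Scalar examples are enough, since we can multiply the weight by the identity matrix and the function by a fixed vector. For such weights the two characteristics in Remark~\ref{rem:char} agree. As in~\cite{LMPT,CM12}, we use power weights.

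Let $1\le p<q<\infty$ and $1/p-1/q=\alpha/n$. For $0<\delta<1$, put
\[ w(x)=|x|^{(\delta-n)/q},\qquad r=e^{-1/\delta}. \]
If $\operatorname{dist}(Q,0)\ge\ell(Q)$, then $\sup_Qw\lesssim\inf_Qw$. Otherwise $Q\subseteq B(0,C\ell(Q))$, and so
\[ \bigg(\avg{Q}w^q\bigg)^{1/q}\lesssim\delta^{-1/q}\ell(Q)^{(\delta-n)/q},\qquad\sup_Qw^{-1}\lesssim\ell(Q)^{(n-\delta)/q}. \]
Hence
\begin{equation}\label{eq:wchar}
1\le[w]_{p,q}\lesssim\delta^{-1/q}.
\end{equation}
Since $r^\delta=e^{-1}$ and $\alpha p+np/q=n$, polar coordinates give
\begin{equation}\label{eq:wints}
\int_{|x|<r}w^q\,dx\gtrsim\delta^{-1},\qquad\int_{|x|<1}|x|^{-\alpha p}w^p\,dx=\int_{|x|<1}|x|^{\delta p/q-n}\,dx\lesssim\delta^{-1}.
\end{equation}

We first consider $I_\alpha^{b,k}$, where $p>1$; the case $k=0$ is $I_\alpha$. Let $b(x)=-\log|x|$ and $f(y)=|y|^{-\alpha}\chi_{\{r<|y|<1\}}$. If $|x|<r<|y|$, then $|x-y|\le2|y|$ and $b(x)-b(y)\ge\log(|y|/r)$. Thus, for $|x|<r$,
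\[ I_\alpha^{b,k}f(x)\gtrsim\int_r^1\big(\log(t/r)\big)^k\,\frac{dt}t=\frac{\delta^{-k-1}}{k+1}. \]
By \eqref{eq:wints},
\[ \frac{\|I_\alpha^{b,k}f\|_{L^q(w)}}{\|f\|_{L^p(w)}}\gtrsim\delta^{-k-1-1/q+1/p}=\delta^{-(k+\gamma)}. \]
If we compare this with \eqref{eq:wchar} and let $\delta\to0$, we see that the exponent must be at least $(k+\gamma)q$. The adjoint of $I_\alpha^{b,k}$ is $(-1)^kI_\alpha^{b,k}$. So by \eqref{eq:dual}, any exponent that works for $(p,q)$ also works for $(q',p')$, and must therefore be at least $(k+\gamma)p'$. This proves the sharpness in Theorem~\ref{thm:riesz} and Corollary~\ref{cor:comm}.

Finally, let $\alpha=m$ and $p\ge1$. Fix $\zeta\in C^\infty(\R)$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Let $u(x)=\zeta(\delta\log(1/|x|))$, with $u(0)=1$. Then $u\in C_c^\infty(\R^n)$, $u=1$ on $B(0,r)$, and $|\partial^\beta u(x)|\lesssim\delta|x|^{-m}\chi_{\{|x|<1\}}$ for $|\beta|=m$. By \eqref{eq:wints},
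\[ \frac{\|u\|_{L^q(w)}}{\|D^mu\|_{L^p(w)}}\gtrsim\delta^{-1/q-1+1/p}=\delta^{-\gamma}. \]
By \eqref{eq:wchar}, the exponent in \eqref{eq:sobolev} must be at least $\gamma q=(1-m/n)q$. \qed

\end{document}
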